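\documentclass[reqno,twoside]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Non-Gaussian interfaces between two walls]
{On the mass of a non-Gaussian interface confined between two hard walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the gradient interface model on $\Z^d$, $d\geq 2$, with an even
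interaction whose second derivative lies between two positive constants,
conditioned to stay between two hard walls at heights $\pm\ell$. By penalizing
the walls we express its covariances through a Dirichlet problem in a cube, and
from this problem we estimate the mass and the variance for large $\ell$.
For $d=2$ the mass lies between $e^{-C\ell}$ and $e^{-c\ell}$, and the variance
is of order $\ell$. For $d\geq 3$ the mass is $\exp(-I(\ell)/2+O(\ell^{7/4}))$,
where $I(\ell)$, which is of order $\ell^2$, is the least energy of a spike of
height $\ell$; the variance is within $e^{-c\ell^2}$ of its value without walls.
This solves, for these interactions, a problem posed by Velenik.
\end{abstract}

\maketitle

\section{Introduction and setting of the problem}

This paper is concerned with the decay of correlations and with the size of the
fluctuations of a random interface that is forced to stay in a wide slab.

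A free interface has correlations that decay slowly. Two distant walls do not
change its energy, but they suppress its large excursions, and this is enough to
make the decay exponential. The rate of decay, called the mass, is a basic
measure of the strength of entropic repulsion; see \cite{BEF,V}.

To describe the model, let $d\geq 2$ and let $p:\Z^d\setminus\{0\}\to[0,\infty)$ be
even, finitely supported, and positive at the unit vectors. An {\em edge} is a pair
$e=\{x,y\}$ with $p_e:=p(x-y)>0$. We orient every edge once and write
$\nabla_e\ph=\ph_x-\ph_y$. The interaction is an even function $V\in C^2(\R)$ with
\begin{equation}
\label{V}
V(0)=0,\qquad 0<c_-\leq V''\leq c_+<\infty .
\end{equation}
Let $\Lambda\subset\Z^d$ be finite and let $\eta:\Z^d\setminus\Lambda\to[-\ell,\ell]$
be a boundary condition. The confined interface is the probability measure
\begin{equation}
\label{mu}
\mu^{\eta}_{\Lambda}(d\ph)=\frac1Z\,e^{-H(\ph)}\one_K(\ph)\,d\ph ,
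\qquad K=[-\ell,\ell]^{\Lambda},
\end{equation}
where $H(\ph)=\sum_{e\cap\Lambda\neq\emptyset}p_eV(\nabla_e\ph)$ and $\ph=\eta$
outside $\Lambda$. We shall see that for large $\ell$ these measures have a unique
infinite volume limit $\mu$. It is centered, and its covariances are positive.
We are interested in the variance $\sigma^2(\ell)=\Var_\mu(\ph_0)$ and in the numbers
$$
m_-(\ell)=\liminf_{|x|\to\infty}\frac{-\log\Cov_\mu(\ph_0,\ph_x)}{|x|},\qquad
m_+(\ell)=\limsup_{|x|\to\infty}\frac{-\log\Cov_\mu(\ph_0,\ph_x)}{|x|}.
$$
The mass in any direction lies between them.

The Gaussian case $V(t)=t^2/2$ is well understood. McBryan and Spencer \cite{MS}
proved that the mass is positive. Bricmont, El Mellouki and Fr\"ohlich \cite{BEF}
showed that minus its logarithm is of order $\ell$ for $d=2$ and of order $\ell^2$ for
$d\geq3$, and they estimated the variance. Sakagawa \cite{S07,S09} made these
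asymptotics precise. The Gaussian theory rests on Griffiths inequalities and on the
random walk expansion of \cite{BFS}, which exploit the bilinear coupling between
the heights. Velenik \cite[Open Problem~7]{V} asked for a proof of the estimates on
the mass and on the variance beyond the Gaussian case. Confined height functions
have been taken up again in the recent paper \cite{MP}, but we know of no earlier
result that gives the dependence of the mass on $\ell$ in the class \eqref{V}.

Here we obtain these estimates for every $V$ that satisfies \eqref{V}. For $d=2$
we prove that, for all large $\ell$,
\begin{equation}
\label{res2}
e^{-C\ell}\leq m_-(\ell)\leq m_+(\ell)\leq e^{-c\ell},\qquad
c\,\ell\leq\sigma^2(\ell)\leq C\ell .
\end{equation}
For $d\geq3$ we also find the exact exponential rate of the mass. It is given by a
nonlinear capacity of a point,
\begin{equation}
\label{I}
I(\ell):=\inf\Big\{\sum_ep_eV(\nabla_e\psi):\ \psi\ \mbox{finitely supported},\
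\psi_0=\ell\Big\},
\end{equation}
which lies between two positive multiples of $\ell^2$. We prove that
\begin{equation}
\label{res3}
\log m_\pm(\ell)=-\tfrac12 I(\ell)+O(\ell^{7/4}),\qquad
|\sigma^2(\ell)-\sigma^2(\infty)|\leq e^{-c\ell^2},
\end{equation}
where $\sigma^2(\infty)$ is the variance of the interface without walls. In the
Gaussian case the error $O(\ell^{7/4})$ improves to $O(\log\ell)$. These statements are
Theorems \ref{massa} and \ref{varianza}. The upper bound on the covariances is
uniform in the volume and in the boundary condition (Theorem \ref{decay}).

The proofs start from the measures in which $\one_K$ is replaced by
$\exp(-\sum_xW_\eps(\ph_x))$, with $W_\eps$ convex, zero on $[-\ell,\ell]$ and steep
outside. The Helffer--Sj\"ostrand formula \cite{HS} writes their covariances through
a Schr\"odinger operator with potential $W_\eps''$. As $\eps\to0$ this potential
turns into a Dirichlet condition. We obtain a linear problem for a vector field
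$u=(u_x)_{x\in\Lambda}$ on $K$, in which $u_x$ vanishes on the two faces $|\ph_x|=\ell$.
We identify the limit by weak compactness, as Da Prato and Lunardi
\cite[Sect.~3]{DPL} do for Ornstein--Uhlenbeck operators. Penalized walls for
interface dynamics were used in \cite{FO}, and a random walk representation for
reflected dynamics is in \cite{DZ}.

Both bounds on the mass then reduce to the probability of coming close to a wall.
A lower bound for this probability bounds from below the first eigenvalue of the
Dirichlet problem, and exponential weights \cite{CT} give the decay. An upper bound
for it provides test fields of small energy. With them we apply Moser's
logarithmic estimate \cite{Mo}, jointly in $x$ and $\ph$, and we show that the mean of
$\log u_x$ varies slowly with $x$. No Griffiths inequality and no reflection
positivity are needed.

We do not treat $d=1$, where the nearest neighbour model is a random walk in a
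strip, nor interactions outside the class \eqref{V}. Within our setting the following
finer questions are left open.
\begin{itemize}
\item[(a)] For $d=2$ we do not identify the limits of $\ell^{-1}\log m_\pm(\ell)$ and
of $\ell^{-1}\sigma^2(\ell)$. For the Gaussian case see \cite{S09}.
\item[(b)] For $d\geq3$ we do not determine the sign of
$\sigma^2(\infty)-\sigma^2(\ell)$. In the Gaussian case it is nonnegative, by the
Brascamp--Lieb inequality.
\end{itemize}

\section{Notation and preliminaries}

The letters $c$, $C$ denote positive constants that depend only on $d$, $p$, $c_\pm$
and may change from line to line. We always assume that $\ell$ is larger than a
constant of this kind. We set $B_R=[-R,R]^d\cap\Z^d$. The symbols $|\cdot|$ and
$\langle\cdot,\cdot\rangle$ stand for Euclidean norms and scalar products,
$D_x=\partial/\partial\ph_x$, and $D=(D_x)_{x\in\Lambda}$. Expectation with respect to
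$\mu^\eta_\Lambda$ is denoted by $\E^\eta_\Lambda$, or by $\E$. If
$\Lambda'\subset\Lambda$, the law of the heights in $\Lambda'$ given the other ones
is again of the form \eqref{mu}. The measure $\mu^0_\Lambda$ is even, hence centered.

\subsection{Lattice estimates}

For finitely supported $v:\Z^d\to\R$ we set $\|\nabla v\|^2=\sum_ep_e(\nabla_ev)^2$.
Vectors of $\R^\Lambda$ other than the configuration $\ph$ are extended by zero, and
$$
\|\xi\|_*:=\sup\{\langle\xi,v\rangle:\ v\in\R^\Lambda,\ \|\nabla v\|\leq1\},
\qquad \xi\in\R^\Lambda .
$$
If $\Lambda$ is a translate of $B_R$, then $\|\xi\|_*\leq CR|\xi|$.

Let $1/g_R$ be the minimum of $\|\nabla v\|^2$ among the functions supported in $B_R$
with $v_0=1$, and let $\psi^R$ be the minimizer. Then $0\leq\psi^R\leq1$, and $g_R$ is
the value at the origin of the Green function of $B_R$. The following facts are
classical (see e.g. \cite[Ch.~4]{LL}): for $R\geq2$,
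\begin{equation}
\label{green}
c\log R\leq g_R\leq C\log R\quad(d=2),\qquad
0\leq g-g_R\leq C/R\quad(d\geq3),
\end{equation}
where $g=\lim_Rg_R<\infty$ for $d\geq 3$. For $d\geq3$ we also have the Sobolev inequality
\begin{equation}
\label{sob}
\Big(\sum_x|v_x|^{2d/(d-2)}\Big)^{(d-2)/d}\leq C\|\nabla v\|^2 ,
\end{equation}
and \eqref{V} gives $c_-\ell^2/(2g)\leq I(\ell)\leq c_+\ell^2/(2g)$.

\subsection{Uniformly log-concave measures}

We shall use three known inequalities; see \cite{BL,BoL}.

\begin{lem}
\label{conv}
Let $\nu$ be a probability measure with density proportional to $e^{-U}$ on a convex
subset of $\R^\Lambda$ with nonempty interior. Assume that
$\langle D^2U\,v,v\rangle\geq a\|\nabla v\|^2$ for all $v$, where $a>0$. Then:
\begin{itemize}
\item[(a)] $\Var_\nu F\leq a^{-1}\int\|DF\|_*^2\,d\nu$ for $F\in W^{1,2}(\nu)$.
\item[(b)] If $F(\ph)=\langle\xi,\ph\rangle$ and $t>0$, then
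$\nu(F-\int F\,d\nu\geq t)\leq\exp(-at^2/(2\|\xi\|_*^2))$.
\item[(c)] If $\nu(A)>0$, there is a coupling $(\ph,\ph')$ of $\nu$ and
$\nu(\,\cdot\,|A)$ under which the mean of $\|\nabla(\ph-\ph')\|^2$ is at most
$-2a^{-1}\log\nu(A)$.
\end{itemize}
\end{lem}

The lemma applies to $\mu^\eta_\Lambda$ with $a=c_-$.

\subsection{The layer near the walls}

Put $h=1/\ell$. For $x\in\Lambda$ and $\ph\in K$ let
$$
\chi_x(\ph)=\min\{1,(\ell-|\ph_x|)/h\},\qquad A_x=\{|\ph_x|>\ell-h\}=\{\chi_x<1\}.
$$
Let $S_x:K\to K$ be the map that moves the coordinate $\ph_x$ by $h$ towards $0$ if
$\ph\in A_x$, and is the identity outside $A_x$. We denote by $\E_x$ the conditional
expectation given $(\ph_y)_{y\neq x}$.

\begin{lem}
\label{strato}
For $F\in W^{1,2}(K)$ the following estimates hold a.e. The first one holds for every
measurable $F$.
\begin{itemize}
\item[(i)] $\E_x|F\circ S_x|\leq C\,\E_x[\one_{A_x^c}|F|]$.
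\item[(ii)] $\E_x|F-F\circ S_x|\leq C\,\E_x[\chi_x|D_xF|]$.
\item[(iii)] If $F$ has null trace on the faces $|\ph_x|=\ell$, then
$\E_x[\one_{A_x}F^2]\leq C\,\E_x(D_xF)^2$.
\item[(iv)] $\E_x|\log\chi_x|\leq C$.
\end{itemize}
\end{lem}
\begin{proof}
All heights lie in $[-\ell,\ell]$, so that $|D_xH|\leq C\ell$. Hence the conditional
density of $\ph_x$ varies at most by a factor $C$ on any interval of length $2h$, and
it is bounded by $C/h$. This gives (i), because $S_x$ is a piecewise translation with
values in $A_x^c$ and is at most two to one. For the other statements we may replace
the density by a constant near each wall. If $s$ is the distance from the wall, they
follow from
$$
\int_0^h|f(s)-f(s+h)|\,ds\leq\int_0^{2h}\min\{s,h\}|f'(s)|\,ds,
$$
from $\int_0^hf^2\,ds\leq h^2\int_0^hf'^2\,ds$ when $f(0)=0$, and from
$\int_0^h|\log(s/h)|\,ds=h$.
\end{proof}

\section{The Dirichlet problem for the covariance}

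In this section $\Lambda$ and $\eta$ are fixed. Let $\X$ be the space of the fields
$u=(u_x)_{x\in\Lambda}$ such that each $u_x$ belongs to $W^{1,2}(K)$ and has null trace
on the faces $|\ph_x|=\ell$. Nothing is required of $u_x$ on the other faces. We set
$u_x=0$ for $x\notin\Lambda$, and
\begin{equation}
\label{form}
\Q(u,v)=\E\,\Gamma(u,v),\quad
\Gamma(u,v)=\sum_{x\in\Lambda}\langle Du_x,Dv_x\rangle
+\sum_ep_eV''(\nabla_e\ph)\nabla_eu\,\nabla_ev .
\end{equation}
We write $\Q(u)=\Q(u,u)$. This form is continuous and coercive on $\X$. So, for every
Lipschitz function $G$ there is a unique $u\in\X$ such that
\begin{equation}
\label{LM}
\Q(u,v)=\E\langle DG,v\rangle,\qquad v\in\X .
\end{equation}

\subsection{The approximating problems}

Fix a smooth function $W$ on $\R$ with $W=0$ on $(-\infty,0]$, $0\leq W''\leq1$, and
$W''=1$ on $[1,\infty)$. For $0<\eps<1$ let $W_\eps(t)=W((|t|-\ell)/\eps)$. Let $\mu_\eps$
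be the probability measure on $\R^\Lambda$ with density proportional to
$\exp(-H(\ph)-\sum_xW_\eps(\ph_x))$. Then
\begin{equation}
\label{mueps}
\mu_\eps(\,\cdot\,|K)=\mu^\eta_\Lambda,\qquad \lim_{\eps\to0}\mu_\eps(K)=1 .
\end{equation}
The potential of $\mu_\eps$ is of class $C^2$, with bounded and uniformly positive
Hessian. For such measures the Helffer--Sj\"ostrand formula \cite{HS,NS,DGI} reads as
follows. Set
$$
\Q_\eps(u,v)=\int\Big(\Gamma(u,v)+\sum_xW_\eps''(\ph_x)u_xv_x\Big)d\mu_\eps .
$$
If $F$, $G$ are Lipschitz on $\R^\Lambda$ and $u^\eps\in W^{1,2}(\mu_\eps;\R^\Lambda)$ is
the solution of
\begin{equation}
\label{LMeps}
\Q_\eps(u^\eps,v)=\int\langle DG,v\rangle\,d\mu_\eps,\qquad
v\in W^{1,2}(\mu_\eps;\R^\Lambda),
\end{equation}
then
\begin{equation}
\label{HSeps}
\Cov_{\mu_\eps}(F,G)=\int\langle DF,u^\eps\rangle\,d\mu_\eps .
\end{equation}
Since $\Q_\eps(u,u)\geq c_-\int\|\nabla u\|^2d\mu_\eps$, the choice $v=u^\eps$ in
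\eqref{LMeps} yields
\begin{equation}
\label{unif}
\sup_{\eps}\Big(\Q_\eps(u^\eps,u^\eps)+\int|u^\eps|^2d\mu_\eps\Big)<\infty .
\end{equation}

\subsection{Identification of the covariance}

\begin{thm}
\label{ident}
Let $F$, $G$ be Lipschitz, and let $u$ be the solution of \eqref{LM}. Then
$$
\Cov_{\mu^\eta_\Lambda}(F,G)=\E\langle DF,u\rangle .
$$
\end{thm}
\begin{proof}
By \eqref{mueps} and \eqref{unif}, along a sequence $\eps\to0$ the restrictions of
$u^\eps$ to $K$ converge weakly in $W^{1,2}(K;\R^\Lambda)$ to a field $\bar u$.

Let us show that $\bar u\in\X$. A function $f$ of one variable satisfies
$$
f(\ell)^2\leq\frac2\eps\int_{\ell+\eps}^{\ell+2\eps}f^2\,dt
+4\eps\int_{\ell}^{\ell+2\eps}f'^2\,dt .
$$
We apply this to $u^\eps_x$ as a function of $\ph_x$ and integrate over the other
coordinates in $[-\ell,\ell]$. In the region involved the density of $\mu_\eps$ is
bounded below uniformly in $\eps$, and $W_\eps''=\eps^{-2}$ on $[\ell+\eps,\ell+2\eps]$.
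By \eqref{unif}, the integral of $(u^\eps_x)^2$ over the face $\ph_x=\ell$ is $O(\eps)$.
The same holds on the opposite face. The trace is weakly continuous, so $\bar u\in\X$.

Now let each $v_x$ be a smooth function with compact support in
$\{\ph\in\R^\Lambda:|\ph_x|<\ell\}$. Then the term containing $W_\eps''$ drops out of
\eqref{LMeps}. The integrals over $K^c$ in \eqref{LMeps} and \eqref{HSeps} are
$O(\mu_\eps(K^c)^{1/2})$, by \eqref{unif} and the Schwarz inequality. In the limit we get
$\Q(\bar u,v)=\E\langle DG,v\rangle$. Such fields $v$ are dense in $\X$: one reflects
$v_x$ across the faces $|\ph_y|=\ell$, $y\neq x$, cuts it off near $|\ph_x|=\ell$, and
mollifies. Hence $\bar u=u$. The left hand side of \eqref{HSeps} tends to
$\Cov_{\mu^\eta_\Lambda}(F,G)$ by dominated convergence, and the statement follows.
\end{proof}

\subsection{Consequences}

Taking $F=G$ we obtain $\Var G=\Q(u)$. So, by the Schwarz inequality,
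\begin{equation}
\label{varlow}
\big(\E\langle DG,v\rangle\big)^2\leq\Q(v)\Var G,\qquad v\in\X .
\end{equation}
Our test fields will have the form
\begin{equation}
\label{zeta}
\zeta_x(\ph)=\theta_x\chi_x(\ph),\qquad\theta\in[0,\infty)^\Lambda .
\end{equation}
They belong to $\X$, and $|D\zeta_x|\leq\ell\,\theta_x\one_{A_x}$,
$|\zeta_x-\theta_x|\leq\theta_x\one_{A_x}$. Therefore
\begin{equation}
\label{energia}
\Q(\zeta)\leq C\Big(\|\nabla\theta\|^2+\ell^2|\theta|^2\max_x\mu^\eta_\Lambda(A_x)\Big).
\end{equation}

\begin{prop}
\label{log}
Let $0\in\Lambda$, and let $u$ be the solution of \eqref{LM} with $G=\ph_0$. Then $u_x\geq0$
for every $x$. If $\tau>0$, $w_x=\log(u_x+\tau)$, and $\zeta$ is given by \eqref{zeta}, then
$$
\E\big[\zeta_0^2e^{-w_0}\big]+\sum_x\E\big[\zeta_x^2|Dw_x|^2\big]
+\sum_{e=\{x,y\}}\E\big[\min\{\zeta_x,\zeta_y\}^2(\nabla_ew)^2\big]\leq C\,\Q(\zeta).
$$
\end{prop}
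\begin{proof}
The field $u^-$ of the negative parts belongs to $\X$, and
$0\leq\E u^-_0=\Q(u,u^-)\leq-\Q(u^-)$. Hence $u^-=0$.

We use \eqref{LM} with $v_x=\zeta_x^2e^{-w_x}$. The right hand side is
$\E[\zeta_0^2e^{-w_0}]$. Concerning the left hand side, we have
$$
\langle Du_x,Dv_x\rangle=2\zeta_x\langle D\zeta_x,Dw_x\rangle-\zeta_x^2|Dw_x|^2
\leq2|D\zeta_x|^2-\tfrac12\zeta_x^2|Dw_x|^2 .
$$
Let $e=\{x,y\}$, with the endpoints named so that $s:=w_x-w_y\geq0$ at the given $\ph$.
A direct computation gives
$$
\nabla_eu\,\nabla_ev=(\nabla_e\zeta)^2-T^2,\qquad T=\zeta_ye^{s/2}-\zeta_xe^{-s/2}.
$$
Since $T=2\zeta_y\sinh(s/2)+(\zeta_y-\zeta_x)e^{-s/2}$, we have
$\zeta_ys\leq|T|+|\nabla_e\zeta|$. Therefore
$$
\nabla_eu\,\nabla_ev\leq2(\nabla_e\zeta)^2-\tfrac12\min\{\zeta_x,\zeta_y\}^2s^2 .
$$
It remains to sum and to use \eqref{V}.
\end{proof}

\section{Exponential decay}

In this section we bound $\Q$ from below, uniformly in $\Lambda$ and $\eta$. From now on
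we set $r(\ell)=\ell^{7/4}$, except that $r(\ell)=\log\ell$ if $V(t)=t^2/2$. We begin by
showing that no boundary condition can keep the interface away from both walls.

\begin{prop}
\label{contatto}
Let $R=\lceil e^\ell\rceil$ if $d=2$ and $R=\lceil\ell^2\rceil$ if $d\geq3$. Let
$A=\bigcup_{x\in B_R}A_x$. Then for every $\eta$
$$
\mu^\eta_{B_R}(A)\geq q:=
\begin{cases}e^{-C\ell},&d=2,\\ e^{-I(\ell)-Cr(\ell)},&d\geq3.\end{cases}
$$
\end{prop}
\begin{proof}
Let $v\in[0,1]^{B_R}$ be such that $v_z=1$ for some $z$. We disintegrate
$\mu^\eta_{B_R}$ along the lines parallel to $v$. On the line through $\ph\in K$ the
conditional law has density proportional to $e^{-U(\lambda)}$, where
$U(\lambda)=H(\ph+\lambda v)$, on the interval $J=\{\lambda:\ph+\lambda v\in K\}$. The length
of $J$ is at most $2\ell$. At each endpoint of $J$ some height equals $\pm\ell$. Hence
\begin{equation}
\label{ends}
\ph+\lambda v\in A\quad\mbox{if }\lambda\in J,\ \dist(\lambda,\partial J)<h .
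\end{equation}
If $|J|\leq h$, the event $A$ has conditional probability $1$. So we only discuss the
lines with $|J|>h$.

\vspace{2mm}
\noindent{\em First step: $d=2$, or $V(t)=t^2/2$.} Take $v=\psi^R$, so that
$0\leq U''\leq b:=c_+/g_R$. If $U$ is minimal at an endpoint of $J$, the density is
monotone, and by \eqref{ends} the conditional probability of $A$ is at least $h/(2\ell)$.
Otherwise $U'$ vanishes at the minimum point, which is within distance $\ell$ of an
endpoint. Within distance $h$ of this endpoint we have $U\leq\min U+b\ell^2/2$. In all cases
$$
\mu^\eta_{B_R}(A)\geq\frac{1}{2\ell^2}\exp\Big(-\frac{c_+\ell^2}{2g_R}\Big),
$$
and we conclude by \eqref{green}. In the Gaussian case we use $c_+=1$ and
$I(\ell)=\ell^2/(2g)$.

\vspace{2mm}
\noindent{\em Second step: $d\geq3$, choice of a flat region.} By convexity,
$H(\ph)\leq H(0)+\langle\ph,DH(\ph)\rangle$. Here $H(0)\leq C\ell^2R^{d-1}\leq CR^d$, since only
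the edges leaving $B_R$ contribute. Integrating by parts on $[-\ell,\ell]$ we find
$\E[\ph_xD_xH]\leq1$, because the boundary terms are nonpositive. Hence
\begin{equation}
\label{EH}
\sum_{e\cap B_R\neq\emptyset}\E(\nabla_e\ph)^2\leq C\,\E H\leq CR^d .
\end{equation}
Let $\psi$, $N$, $E_N$ be given by Lemma \ref{spike} of the Appendix, for a set $S$ so
large that $\sum_ep_eV(\nabla_e\psi)\leq I(\ell)+1$. Since $N\subset B_{C\ell^{3/2}}$, we have
$z+N\subset B_R$ for all $z\in B_{R/2}$. Averaging over these $z$ and using \eqref{EH}, we
find one for which
$\sum_{e\in z+E_N}\E(\nabla_e\ph)^2\leq C|E_N|\leq C\ell^{3/2}$.
So, for a suitable $C$, the event
$$
\Omega=\Big\{\ph\in K:\ \sum_{e\in z+E_N}(\nabla_e\ph)^2\leq C\ell^{3/2}\Big\}
$$
has probability at least $1/2$.

\vspace{2mm}
\noindent{\em Third step: $d\geq3$, cost of a spike.} Let $\psi'_x=\psi_{x-z}$ and
$v=(\psi'-\sqrt\ell)^+/(\ell-\sqrt\ell)$. Then $0\leq v\leq1$, $v_z=1$, and $v$ is supported in
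$z+N$. For $|\lambda|\leq\ell$ we have
$$
|\nabla_e(\ph+\lambda v)|\leq|\nabla_e\psi'|+b_e,\qquad
b_e:=|\nabla_e\ph|+2\ell^{-1/2}|\nabla_e\psi'| .
$$
If $\ph\in\Omega$ then $\sum_{e\in z+E_N}b_e^2\leq C\ell^{3/2}$. The function $V$ is
nonnegative and increasing on $[0,\infty)$, and $V(a+b)\leq V(a)+c_+ab+c_+b^2/2$ for
$a,b\geq0$. Since $\|\nabla\psi\|\leq C\ell$, we obtain
\begin{equation}
\label{costo}
H(\ph+\lambda v)-H(\ph)\leq\sum_{e\in z+E_N}p_eV(|\nabla_e\psi'|+b_e)
\leq M:=I(\ell)+C\ell^{7/4}
\end{equation}
for $\ph\in\Omega$ and $|\lambda|\leq\ell$. One endpoint of $J$ has modulus at most $\ell$.
By \eqref{ends} and \eqref{costo}, the integral of $\one_Ae^{-H}$ over a line is at least
$he^{-M}e^{-H(\ph)}$, for every point $\ph\in\Omega$ on that line. Integrating in $\ph$ along
the line, and then over the lines, we get
$$
2\ell\,\mu^\eta_{B_R}(A)\geq he^{-M}\mu^\eta_{B_R}(\Omega)\geq\tfrac12he^{-M},
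$$
and the statement follows.
\end{proof}

\begin{prop}
\label{coerc}
For every finite $\Lambda$, every $\eta$ and every $u\in\X$,
$$
\Q(u)\geq\kappa\,\E|u|^2,\qquad\mbox{where}\quad
\kappa:=\begin{cases}e^{-C\ell},&d=2,\\ e^{-I(\ell)-Cr(\ell)},&d\geq3.\end{cases}
$$
\end{prop}
\begin{proof}
Let $R$ and $q$ be as in Proposition \ref{contatto}. Fix $x\in\Lambda$ and put $B=x+B_R$.
We claim that
\begin{equation}
\label{locale}
\E u_x^2\leq Cq^{-1}R^{d+2}\Big(\sum_{z\in B}\E|Du_z|^2+\sum_{e\subset B}\E(\nabla_eu)^2\Big).
\end{equation}
Joining $x$ to $z$ by a path in $B$ we see that
\begin{equation}
\label{path}
u_x^2\leq2u_z^2+CR\sum_{e\subset B}(\nabla_eu)^2,\qquad z\in B .
\end{equation}
If $B\not\subset\Lambda$ we choose $z\notin\Lambda$, and \eqref{locale} follows.

If $B\subset\Lambda$ we condition on the heights outside $B$, and we denote the conditional
law, mean and variance by $\mu'$, $\E'$, $\Var'$. By Proposition \ref{contatto} there is $z\in B$ with
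$\mu'(A_z)\geq q/|B|$. Lemma \ref{conv}(a) gives $\Var'u_z\leq CR^2\E'|Du_z|^2$. Together
with Lemma \ref{strato}(iii), this yields
$$
\mu'(A_z)(\E'u_z)^2\leq2\E'[\one_{A_z}u_z^2]+2\Var'u_z\leq CR^2\E'|Du_z|^2 .
$$
Hence $\E'u_z^2\leq Cq^{-1}R^{d+2}\E'|Du_z|^2$. By \eqref{path} we obtain \eqref{locale} with
$\E'$ in place of $\E$, and we integrate it.

Summing \eqref{locale} over $x$ we get $\E|u|^2\leq Cq^{-1}R^{2d+2}\Q(u)$, which is the
statement.
\end{proof}

From now on $\kappa$ denotes the number in Proposition \ref{coerc}.

\begin{thm}
\label{decay}
Let $F$, $G$ be Lipschitz functions that depend only on the heights in the subsets
$\Delta$, $\Delta'$ of $\Lambda$, respectively. Then for every $\eta$
$$
|\Cov_{\mu^\eta_\Lambda}(F,G)|\leq\frac2\kappa\,e^{-c\sqrt\kappa\,\dist(\Delta,\Delta')}
\big(\E|DF|^2\big)^{1/2}\big(\E|DG|^2\big)^{1/2}.
$$
\end{thm}
\begin{proof}
Let $u$ solve \eqref{LM}, and let $\omega_x=\exp(\beta\dist(x,\Delta'))$ with $0<\beta\leq1$.
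For $e=\{x,y\}$ we have
$$
\nabla_eu\,\nabla_e(\omega^2u)=(\nabla_e(\omega u))^2-(\nabla_e\omega)^2u_xu_y,\qquad
(\nabla_e\omega)^2\leq C\beta^2\omega_x\omega_y .
$$
Since $\omega=1$ on $\Delta'$, Proposition \ref{coerc} gives
$$
\E\langle DG,\omega u\rangle=\Q(u,\omega^2u)\geq(\kappa-C\beta^2)\,\E|\omega u|^2 .
$$
We choose $\beta=c\sqrt\kappa$ with $C\beta^2\leq\kappa/2$. Then
$\E|\omega u|^2\leq4\kappa^{-2}\E|DG|^2$, and we conclude by Theorem \ref{ident}.
\end{proof}

\begin{cor}
\label{unica}
Let $F$ depend only on the heights in $\Delta\subset\Lambda$, with $|DF|\leq1$. If $\eta_y=0$
for all $y\notin\Lambda$ such that $\dist(y,\Delta)\leq\rho$, then
\begin{equation}
\label{bordo}
|\E^\eta_\Lambda F-\E^0_\Lambda F|\leq C\ell\kappa^{-1}|\Lambda|^{1/2}e^{-c\sqrt\kappa\,\rho}.
\end{equation}
Consequently there is a unique Gibbs measure $\mu$ on $[-\ell,\ell]^{\Z^d}$ for
\eqref{mu}. It is even and translation invariant, and $\mu^\eta_{B_n}\to\mu$ weakly as
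$n\to\infty$, uniformly in $\eta$.
\end{cor}
\begin{proof}
For $0\leq s\leq1$ the derivative of $\E^{s\eta}_\Lambda F$ with respect to $s$ is the
covariance, under $\mu^{s\eta}_\Lambda$, of $F$ and
$$
G_s=\sum_{x\in\Lambda,\;y\notin\Lambda}p(x-y)\,\eta_y\,V'(\ph_x-s\eta_y).
$$
This function depends only on sites at distance at least $\rho-C$ from $\Delta$, and
$|DG_s|\leq C\ell|\Lambda|^{1/2}$. So \eqref{bordo} follows from Theorem \ref{decay}.

Gibbs measures exist by compactness. For $\Lambda=B_n$ and fixed $F$, \eqref{bordo} shows
that $\sup_\eta|\E^\eta_{B_n}F-\E^0_{B_n}F|\to0$. On $B_n$ every Gibbs measure is a mixture of
the measures $\mu^\eta_{B_n}$. This gives uniqueness and convergence, and uniqueness
implies the symmetries.
\end{proof}

\section{Lower bounds for the covariance}

In this section and in the next one we take $\eta=0$. In view of \eqref{energia}, we
first show that a given height is seldom close to the walls.

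\begin{prop}
\label{raro}
For every finite $\Lambda$ and every $x\in\Lambda$,
$$
\mu^0_\Lambda(A_x)\leq\delta:=
\begin{cases}e^{-c\ell},&d=2,\\ e^{-I(\ell)+Cr(\ell)},&d\geq3.\end{cases}
$$
Moreover, for $d=2$,
\begin{equation}
\label{coda}
\mu^0_\Lambda(|\ph_x|\geq1+t)\leq2e^{-ct^2/\ell},\qquad t>0 .
\end{equation}
\end{prop}
\begin{proof}
By translation we may assume that $x=0$.

Let $d=2$. Put $\rho=\lceil1/\kappa\rceil$ and $\Lambda'=\Lambda\cap B_\rho$, and condition on the
heights outside $\Lambda'$. The resulting boundary condition vanishes in
$B_\rho\setminus\Lambda'$. By \eqref{bordo}, the conditional mean of $\ph_0$ has modulus at most
$C\ell\kappa^{-2}\exp(-c\kappa^{-1/2})\leq1$. On $\R^{\Lambda'}$ the functional $\ph_0$ has squared
norm $\|\cdot\|_*^2$ at most $g_\rho\leq C\ell$. So Lemma \ref{conv}(b) gives \eqref{coda}, which
contains the bound on $\mu^0_\Lambda(A_0)$.

Let $d\geq3$. If $V(t)=t^2/2$, Lemma \ref{conv}(b) gives
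$\mu^0_\Lambda(A_0)\leq2e^{-(\ell-h)^2/(2g)}\leq Ce^{-I(\ell)}$. For general $V$, let $\psi$, $t$,
$E_N$ be given by Lemma \ref{spike} with $S=\Lambda$. Set $j_e=V'(\nabla_e\psi)$ and
$$
Y=\sum_{e\in E_N}p_eV(\nabla_e\ph),\qquad Y'=\sum_{e\notin E_N}p_ej_e\nabla_e\ph .
$$
By convexity $j_e\nabla_e\ph\leq V(\nabla_e\ph)+k_e$, where
$k_e=j_e\nabla_e\psi-V(\nabla_e\psi)\geq0$. By \eqref{EL} and \eqref{I},
$\sum_ep_ek_e\leq t\ell-I(\ell)$. Using \eqref{EL} again, with $v=\ph$, we get
$$
t\ph_0=\sum_ep_ej_e\nabla_e\ph\leq Y+Y'+t\ell-I(\ell).
$$
Since $0<th\leq C$,
\begin{equation}
\label{YY}
\ph_0>\ell-h\quad\Longrightarrow\quad Y+Y'\geq I(\ell)-C .
\end{equation}

The linear functional $Y'$ is centered, and its squared norm $\|\cdot\|_*^2$ is at most
$\sum_{e\notin E_N}p_ej_e^2\leq C\ell^{3/2}$. By Lemma \ref{conv}(b), if $C_1$ is large enough,
$$
\mu^0_\Lambda(Y'\geq C_1\ell^{7/4})\leq e^{-cC_1^2\ell^2}\leq e^{-I(\ell)} .
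$$
To estimate $Y$, put $\alpha=\ell^{-1/4}$ and let $\nu$ be the probability measure on $K$ with
density proportional to $e^{-H+(1-\alpha)Y}$. It is even, and Lemma \ref{conv} applies to it
with $a=\alpha c_-$. Hence $\int(\nabla_e\ph)^2d\nu\leq C/\alpha$ for each $e$. By Jensen's
inequality,
$$
\log\E e^{(1-\alpha)Y}=-\log\int e^{-(1-\alpha)Y}d\nu\leq\int Y\,d\nu
\leq\frac{C|E_N|}{\alpha}\leq C\ell^{7/4}.
$$
Since $\alpha I(\ell)\leq C\ell^{7/4}$, Chebyshev's inequality yields
$$
\mu^0_\Lambda\big(Y\geq I(\ell)-2C_1\ell^{7/4}\big)\leq e^{-I(\ell)+C\ell^{7/4}} .
$$
The statement follows from \eqref{YY} and from the symmetry $\ph\mapsto-\ph$.
\end{proof}

From now on $\delta$ denotes the number in Proposition \ref{raro}.

\begin{prop}
\label{basso}
There is $a(\ell)>0$ such that
$$
\Cov_\mu(\ph_0,\ph_x)\geq a(\ell)\exp\big(-C\ell\sqrt\delta\,|x|\big),\qquad x\in\Z^d .
$$
\end{prop}
\begin{proof}
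Let $R=\lfloor(\ell^2\delta)^{-1/2}\rfloor$, which is at least $2$. Fix $x$, and let $\Lambda=B_n$
with $n\geq|x|+4R$. Let $u$, $\tau$, $w$ be as in Proposition \ref{log}, and set
$$
f(y)=\E w_y,\qquad y\in\Lambda .
$$
By Theorem \ref{ident} and Jensen's inequality,
\begin{equation}
\label{jensen}
\Cov_{\mu^0_\Lambda}(\ph_0,\ph_x)+\tau=\E[u_x+\tau]\geq e^{f(x)} .
\end{equation}
We shall bound $f(x)$ from below, uniformly in $\tau$ and $n$, in three steps.

\vspace{2mm}
\noindent{\em First step: the value at the origin.} We apply Proposition \ref{log} with
$\theta=\one_{\{0\}}$. By \eqref{energia}, $\E[\chi_0^2e^{-w_0}]\leq C$. Jensen's inequality and
Lemma \ref{strato}(iv) give $f(0)\geq2\,\E\log\chi_0-C\geq-C$.

\vspace{2mm}
\noindent{\em Second step: removal of the weights.} We claim that for every edge
$e=\{y,z\}\subset\Lambda$
\begin{equation}
\label{edge}
|\nabla_ef|\leq C\,\E\big[\chi_y|Dw_y|+\chi_z|Dw_z|+\min\{\chi_y,\chi_z\}|\nabla_ew|\big].
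\end{equation}
The maps $S_y$ and $S_z$ commute. Let $S$ be their composition. We have
$$
w_y-w_y\circ S=(w_y-w_y\circ S_y)+(w_y-w_y\circ S_z)\circ S_y .
$$
We estimate the first term by Lemma \ref{strato}(ii) at $y$. For the second term we use
(i) at $y$ and then (ii) at $z$, noting that $A_y$ does not depend on $\ph_z$. This gives
$$
\E|w_y-w_y\circ S|\leq C\,\E[\chi_y|D_yw_y|]+C\,\E[\one_{A_y^c}|D_zw_y|]
\leq C\,\E[\chi_y|Dw_y|].
$$
The same holds with $y$ and $z$ exchanged. Using (i) twice, we also get
$$
\E|(w_y-w_z)\circ S|\leq C\,\E[\one_{A_y^c\cap A_z^c}|\nabla_ew|].
$$
Adding the three estimates we obtain \eqref{edge}.

\vspace{2mm}
\noindent{\em Third step: a chain of cubes.} Let $z\in B_{|x|}$ and $B(z)=z+B_{2R}$. Choose
$\theta$ with values in $[0,1]$, equal to $1$ on $B(z)$, supported in $z+B_{4R}$, and such that
$|\nabla_e\theta|\leq C/R$. By \eqref{energia} and the choice of $R$, we have
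$\Q(\zeta)\leq CR^{d-2}$. From \eqref{edge}, the Schwarz inequality and Proposition \ref{log} we get
$$
\sum_{e\subset B(z)}(\nabla_ef)^2\leq CR^{d-2}.
$$
Let $\bar f(z)$ be the average of $f$ over $B(z)$. The discrete Poincar\'e inequality in a
cube yields
$$
\sum_{y\in B(z)}(f(y)-\bar f(z))^2\leq CR^d .
$$
In particular $|f(z)-\bar f(z)|\leq CR^{d/2}$. If $z,z'\in B_{|x|}$ and $z-z'\in B_R$, then
$B(z)\cap B(z')$ has at least $R^d$ points, so that $|\bar f(z)-\bar f(z')|\leq C$. We can go from
$0$ to $x$ in at most $1+|x|/R$ such steps. Recalling the first step, we find
$$
f(x)\geq-CR^{d/2}-C|x|/R .
$$
We insert this in \eqref{jensen}, let $\tau\to0$, and then let $n\to\infty$.
\end{proof}

\begin{thm}
\label{massa}
Let $V$ satisfy \eqref{V}, and let $\ell$ be large. If $d=2$, then
$$
e^{-C\ell}\leq m_-(\ell)\leq m_+(\ell)\leq e^{-c\ell}.
$$
If $d\geq3$, then
$$
\big|\log m_\pm(\ell)+\tfrac12I(\ell)\big|\leq C\ell^{7/4},
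$$
and for $V(t)=t^2/2$ the right hand side can be replaced by $C\log\ell$.
\end{thm}
\begin{proof}
Theorem \ref{decay} passes to the limit $\mu$, by Corollary \ref{unica}. Together with
Proposition \ref{basso} it gives
$$
c\sqrt\kappa\leq m_-(\ell)\leq m_+(\ell)\leq C\ell\sqrt\delta .
$$
It remains to insert the values of $\kappa$ and $\delta$.
\end{proof}

\begin{rem}
The same estimates locate the spectral gap $\gamma_n=\inf_F\E|DF|^2/\Var F$ of
$\mu^0_{B_n}$. Theorem \ref{decay} gives $\gamma_n\geq\kappa/2$. Taking $G=\sum_x\ph_x$ and
$\theta=\one_{B_n}$ in \eqref{varlow} and \eqref{energia}, we get
$\gamma_n\leq C(n^{-1}+\ell^2\delta)$. Thus for $d\geq3$ we have
$\log\gamma_n=-I(\ell)+O(r(\ell))$ as soon as $n\geq1/\delta$.
\end{rem}

\section{The variance}

Let $\nu_n$ be the interface in $B_n$ with zero boundary condition and without walls,
that is, the probability measure on $\R^{B_n}$ with density proportional to $e^{-H}$.

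\begin{thm}
\label{varianza}
Let $V$ satisfy \eqref{V}, and let $\ell$ be large. If $d=2$, then
$c\,\ell\leq\sigma^2(\ell)\leq C\ell$. If $d\geq3$, the limit
$$
\sigma^2(\infty):=\lim_{n\to\infty}\frac1{|B_n|}\sum_{x\in B_n}\int\ph_x^2\,d\nu_n
$$
exists, and $|\sigma^2(\ell)-\sigma^2(\infty)|\leq e^{-c\ell^2}$.
\end{thm}
\begin{proof}
Let $d=2$. The upper bound follows from \eqref{coda}. For the lower bound, let
$R=\lfloor\delta^{-1/4}\rfloor$, $n\geq R$, and take $\theta=\psi^R$ in \eqref{zeta}. By
\eqref{energia} and \eqref{green},
$$
\Q(\zeta)\leq C\big(1/\log R+\ell^2R^2\delta\big)\leq C/\ell .
$$
Since $\E\zeta_0\geq1-\delta$, inequality \eqref{varlow} with $G=\ph_0$ gives
$\E^0_{B_n}\ph_0^2\geq c\,\ell$, and we let $n\to\infty$.

Let $d\geq3$. We impose the constraints $|\ph_x|\leq\ell$ on $\nu_n$ one at a time. Each
conditioned measure is even and satisfies the assumptions of Lemma \ref{conv}. By part (b)
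of the lemma, the next constraint fails with probability at most
$\tau:=2\exp(-c_-\ell^2/(2g))$. Hence $\nu_n(K)\geq(1-\tau)^{|B_n|}$. By part (c) there is a
coupling $(\ph,\ph')$ of $\nu_n$ and $\mu^0_{B_n}$ such that $v=\ph-\ph'$ satisfies
$$
\E\|\nabla v\|^2\leq C\tau|B_n| .
$$
For an integer $k\geq1$, let $(M_kv)_x$ be the average of $v$ over $x+B_k$. Writing a
translation as a composition of unit steps, we see that $|v-M_kv|\leq Ck\|\nabla v\|$. By
\eqref{sob} and H\"older's inequality, the functional $v\mapsto(M_kv)_x$ has squared norm
$\|\cdot\|_*^2$ at most $Ck^{2-d}\leq C/k$. Lemma \ref{conv}(a), applied to $\ph$ and to $\ph'$, gives
$\E(M_kv)_x^2\leq C/k$. With $k=\lceil\tau^{-1/3}\rceil$ we obtain
$$
\frac1{|B_n|}\sum_{x\in B_n}\E v_x^2\leq C(k^2\tau+1/k)\leq C\tau^{1/3}.
$$
Let $s_n^2$ and $s_n'^2$ be the averages over $x\in B_n$ of $\E\ph_x^2$ and of $\E\ph_x'^2$,
respectively. Both are at most $g/c_-$, and $|s_n-s_n'|\leq C\tau^{1/6}$ for every $n$. By
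Corollary \ref{unica}, $s_n'\to\sigma(\ell)$. So all the limit points of $(s_n)$ are within
$C\tau^{1/6}$ of $\sigma(\ell)$. Since $s_n$ does not depend on $\ell$, and $\ell$ can be taken
arbitrarily large, the sequence $(s_n)$ converges, and the estimate follows.
\end{proof}

\appendix

\section{Spikes of least energy}

Let $d\geq3$, and let $S\subset\Z^d$ be a finite set containing $0$. Let $\psi$ be the
minimizer of $\sum_ep_eV(\nabla_e\psi)$ among the functions supported in $S$ with $\psi_0=\ell$.
It exists and is unique by strict convexity. Truncation shows that $0\leq\psi\leq\ell$, and
comparison with $\ell\one_{\{0\}}$ shows that $\|\nabla\psi\|\leq C\ell$. There is a Lagrange
multiplier $t$ such that
\begin{equation}
\label{EL}
\sum_ep_eV'(\nabla_e\psi)\nabla_ev=t\,v_0,\qquad v\in\R^S .
\end{equation}
The choice $v=\psi$ gives $0<t\leq C\ell$. The next lemma says that almost all the energy of
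$\psi$ is carried by $o(\ell^2)$ edges. Its constants do not depend on $S$.

\begin{lem}
\label{spike}
Let $N=\{x:\psi_x>\sqrt\ell\}$, and let $E_N$ be the set of the edges that meet $N$. Then
$$
|E_N|\leq C\ell^{3/2},\qquad N\subset B_{C\ell^{3/2}},\qquad
\sum_{e\notin E_N}p_eV'(\nabla_e\psi)^2\leq C\ell^{3/2}.
$$
\end{lem}
\begin{proof}
If $\nabla_ev$ lies between $0$ and $\nabla_e\psi$ for every $e$, then \eqref{EL} and \eqref{V} give
\begin{equation}
\label{tronc}
c_-\|\nabla v\|^2\leq t\,v_0 .
\end{equation}
This applies to $v=\min\{\psi,\sqrt\ell\}$, and yields $\|\nabla v\|^2\leq C\ell^{3/2}$. The last
estimate of the statement follows, since $\nabla_ev=\nabla_e\psi$ for $e\notin E_N$. By \eqref{sob}
we have $\ell\,|N|^{(d-2)/d}\leq C\ell^{3/2}$. So $|N|\leq C\ell^{d/(2d-4)}\leq C\ell^{3/2}$, which
gives the first estimate.

Suppose that a connected component $N'$ of $N$ does not contain $0$. Then \eqref{tronc}
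applies to $v=(\psi-\sqrt\ell)\one_{N'}$ and gives $v=0$, which is impossible. Hence $N$ is
connected and contains $0$. Since the edges have bounded length, $N\subset B_{C|N|}$.
\end{proof}

\end{document}
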